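\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zb}{\overline{z}}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\sumprime}{\sideset{}{'}\sum}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\title[Compactness of Hankel operators on convex domains]
{A short proof of compactness of Hankel operators on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a bounded convex domain in $\mathbb{C}^n$. \c{C}elik, \c{S}ahuto\u{g}lu, and
Straube proved that the Hankel operator $H^q_\varphi$ on $(0,q)$--forms is compact when
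$\varphi\in C^1(\overline{\Omega})$ is holomorphic along the boundary varieties of dimension at
least $q+1$. We give a short proof that applies the basic $L^2$ estimate to a smoothed maximum of
finitely many quadratic polynomials. A variant of the construction shows that continuity of
$\varphi$ on $\overline{\Omega}$ suffices.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CSS}, \c{C}elik, \c{S}ahuto\u{g}lu, and Straube proved that on a bounded convex domain,
a $C^1$ symbol that is holomorphic along the varieties in the boundary has a compact Hankel
operator. Earlier results covered smooth convex domains in $\C^2$ (\cite{CuckovicSahutoglu}) and
boundaries with finitely many disjoint varieties (\cite[Theorem 2]{CSScont}). The proof in
\cite{CSS} rests on two substantial theorems about the Bergman metric of a convex domain. The
purpose of this note is to replace them by an elementary construction with supporting hyperplanes,
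which also removes most of the remaining analysis.

Let $K^2_{(0,q)}(\D)$ be the kernel of $\dbar$ in $L^2_{(0,q)}(\D)$, and let $P_q$ be the
orthogonal projection onto it. The Hankel operator with bounded symbol $\varphi$ is
\[
H^q_\varphi f=\varphi f-P_q(\varphi f),\qquad f\in K^2_{(0,q)}(\D).
\]
We call $\varphi\in C(\Dc)$ \emph{holomorphic along the boundary varieties of dimension at least
$q+1$} if $\varphi\circ\gamma$ is holomorphic whenever $\gamma$ is a holomorphic embedding into
$b\D$ of a polydisc of dimension at least $q+1$. Our proofs use only affine $\gamma$.

\begin{theorem}[{\cite[Theorem 1]{CSS}}]\label{main}
Suppose that $\D\subset\C^n$ is a bounded convex domain and $0\leq q\leq n-1$. If
$\varphi\in C^1(\Dc)$ is holomorphic along the boundary varieties of dimension at least $q+1$,
then $H^q_\varphi$ is compact on $K^2_{(0,q)}(\D)$.
\end{theorem}

The proof is complete in Section \ref{secmain}. In Section \ref{seccont} we add one step to it
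and answer the question raised in \cite[Remark 2]{CSS}.

\begin{theorem}\label{cont}
Theorem \ref{main} remains true with $C(\Dc)$ in place of $C^1(\Dc)$.
\end{theorem}

For $q=0$, Theorem \ref{cont} is due to Zimmer (\cite[Theorem 1.4]{ZimmerHankel}), who obtained it
from his theory of domains with bounded intrinsic geometry. The case $q=n-1$ is in \cite{CSScont}.
For the other values of $q$ it appears to be new. Holomorphy along the varieties is also necessary
for compactness (\cite[Theorem 1]{CSScont}; there is no condition when $q=n-1$), so we have the
following.

\begin{corollary}
Let $\D$ and $q$ be as in Theorem \ref{main}. The symbols $\varphi\in C(\Dc)$ for which
$H^q_\varphi$ is compact are exactly those that are holomorphic along the boundary varieties of
dimension at least $q+1$.
\end{corollary}

We take from \cite{CSS,CSScont} the starting identity \eqref{start} below, and from \cite{CSS} the
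insight that a weight needs a large Hessian only transversally to the varieties. The weight in
\cite{CSS} comes from the logarithm of the Bergman kernel. Its Hessian is controlled by Frankel's
estimate (\cite{Frankel}) and an analysis of eigenvalues. Because it is unbounded, one also needs
Zimmer's theorem that its gradient is self bounded (\cite{ZimmerNeumann}), and an argument with
weighted Bergman projections. Our weights are uniformly bounded near the boundary, and none of
these steps is needed.

Bounded weights with large Hessians are Catlin's idea (\cite{Catlin}). Producing them from peak
functions goes back to Sibony (\cite{Sibony}) and, on convex domains, to Fu and Straube
(\cite{FuStraube}). Lemma \ref{weight} is an explicit, directional version of that idea.
Lemma \ref{estimate} is in the spirit of the compactness multipliers of
\cite{CelikStraube,CelikZeytuncu}. We use no result of these papers, only the three textbook facts
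listed at the start of the next section.

\section{Proof of Theorem \ref{main}}\label{secmain}

The plan is to bound $\limsup\|H^q_\varphi f_\nu\|$, for weakly null sequences in the unit ball,
by a constant that does not depend on $\varphi$. Since the hypothesis is preserved when $\varphi$
is multiplied by a constant, the limit must then be zero.

Let $v=\sum'_{|J|=q+1}v_J\,d\zb_J$, with coefficients extended antisymmetrically to all
multi-indices. For increasing $K$ of length $q$, put $v^K=(v_{1K},\dots,v_{nK})\in\C^n$; when
$q=0$, this is the vector of coefficients of $v$. For a function $g$, set
\[
Lg(v)=\sumprime_{|K|=q}\sum_{j,k}\frac{\partial^2g}{\partial z_j\partial\zb_k}
v_{jK}\overline{v_{kK}},\qquad
\dbar g\ctr v=\sumprime_{|K|=q}\sum_j
\overline{\left(\frac{\partial g}{\partial\zb_j}\right)}v_{jK}\,d\zb_K .
\]
The second operation is the pointwise adjoint of wedging with $\dbar g$. We write $\Sigma$ for the
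compact set of $(0,q+1)$--covectors of length one.

Let $\mathcal{D}=\ker\dbar\cap\dom\dbar^*\subset L^2_{(0,q+1)}(\D)$. The following facts hold on
every bounded pseudoconvex domain, with no boundary regularity.

\begin{itemize}
\item[(A)] \emph{Kohn's formula} (\cite[Chapter 2]{StraubeBook}). The $\dbar$--Neumann operator
$N_{q+1}$ is bounded on $L^2$. If $\varphi\in C^1(\Dc)$ and $f\in K^2_{(0,q)}(\D)$, then
$u=N_{q+1}(\dbar\varphi\wedge f)$ lies in $\mathcal{D}$ and $\dbar^*u=H^q_\varphi f$. Hence
\begin{equation}\label{start}
\|H^q_\varphi f\|^2=\langle\varphi f,\dbar^*u\rangle=\langle f,\dbar\varphi\ctr u\rangle .
\end{equation}

\item[(B)] \emph{The basic estimate} (\cite[Corollary 2.13]{StraubeBook}; see
\cite[Section 2]{BoasStraube} for smooth domains). If $\lambda\in C^2(\Dc)$, $\lambda\leq0$, and
$u\in\mathcal{D}$, then
\[
\int_\D e^{\lambda}L\lambda(u)\,dV\leq\|\dbar^*u\|^2 .
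\]
Taking $\lambda=|z|^2-r^2$ with $r$ large gives $\|u\|\leq C_0\|\dbar^*u\|$, with $C_0=C_0(\D)$.

\item[(C)] \emph{Interior ellipticity} (\cite[Proposition 5.1.1]{ChenShaw} and Rellich's lemma).
If $u_\nu\in\mathcal{D}$ tend to zero weakly in $L^2$ and $\|\dbar^*u_\nu\|$ is bounded, then
$u_\nu\to0$ in $L^2$ on each compact subset of $\D$.
\end{itemize}

Call a real function $\lambda\in C^2(\Dc)$ a \emph{weight for} $\varphi\in C^1(\Dc)$ if
$\lambda\leq0$ on $\Dc$, $\lambda>-4$ on $b\D$, and
\begin{equation}\label{ineq}
|\dbar\varphi\ctr v|^2\leq L\lambda(v)-\lambda\qquad\text{on }\Dc\times\Sigma .
\end{equation}
The right hand side of \eqref{ineq} behaves well under maxima, so a weight can be built one
boundary point at a time.

\begin{lemma}\label{weight}
Under the hypotheses of Theorem \ref{main}, $\varphi$ has a weight.
\end{lemma}

\begin{proof}
If $g\geq0$ and $h$ are continuous real functions on a compact space, then
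\begin{equation}\label{absorb}
h<1\text{ on }\{g=0\}\quad\Longrightarrow\quad h\leq1+Mg\ \text{ for all large }M,
\end{equation}
because $g$ is bounded away from zero on $\{h\geq1\}$.

\emph{Step 1: one boundary point.} Let $p\in b\D$. Choose a real affine function $\ell$ with
$\ell(p)=0$ and $\ell>0$ on $\D$. Then $F=\Dc\cap\{\ell=0\}$ is a compact convex subset of $b\D$.
Let $p+V$ be its real affine hull, and put
\[
W=V\cap iV,\qquad \sigma(z)=\dist(z,p+V)^2 .
\]
The Levi form of the quadratic polynomial $\sigma$, applied to $\xi\in\C^n$, is
$\frac12\left(\dist(\xi,V)^2+\dist(i\xi,V)^2\right)$. Thus $L\sigma\geq0$, and for $v\in\Sigma$,
\begin{equation}\label{kernel}
L\sigma(v)=0\quad\Longrightarrow\quad v^K\in W\text{ for all }K,\ \text{ and }\ \dim_\C W\geq q+1 .
\end{equation}
To see the last assertion, choose $J$ with $v_J\neq0$. Among the coordinates indexed by $J$, the
vector $v^{J\setminus\{j\}}$ has only the $j$-th different from zero. So these $q+1$ vectors,
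$j\in J$, are linearly independent.

Suppose that $v\in\Sigma$ and $L\sigma(v)=0$. If $z$ is in the relative interior of $F$, then a
neighborhood of $z$ in $z+W$ lies in $b\D$. By \eqref{kernel} and the hypothesis, $\varphi$ is
holomorphic there, and since all $v^K$ lie in $W$, we get $\dbar\varphi(z)\ctr v=0$. By continuity
this holds for all $z\in F$. In other words, $\dbar\varphi\ctr v$ vanishes on the zero set of
$\ell+L\sigma(v)$ in $\Dc\times\Sigma$. Also, $\sigma$ vanishes on the zero set of $\ell$ in $\Dc$.
Applying \eqref{absorb} twice, we find first $M>0$ and then $M'>0$ such that
\begin{equation}\label{two}
|\dbar\varphi\ctr v|^2\leq1+M\ell+ML\sigma(v)\ \text{ on }\Dc\times\Sigma,
\qquad M\sigma\leq1+M'\ell\ \text{ on }\Dc .
\end{equation}
Set
\begin{equation}\label{quadratic}
\lambda_p=M\sigma-(M+M')\ell-2 .
\end{equation}
Then $L\lambda_p=ML\sigma$, and $-\lambda_p\geq1+M\ell$ on $\Dc$. So $\lambda_p$ is negative on
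$\Dc$ and satisfies \eqref{ineq}. Moreover, $\lambda_p(p)=-2$.

\emph{Step 2: the maximum.} By compactness of $b\D$, finitely many of these polynomials, say
$\lambda_1,\dots,\lambda_m$, satisfy $\max_a\lambda_a>-3$ on $b\D$. We use the familiar smooth
convex substitute for the maximum,
\[
\mu(t)=\frac1m\log\left(\frac1m\sum_{a=1}^me^{mt_a}\right),\qquad
\max_at_a-1<\mu(t)\leq\max_at_a .
\]
Its partial derivatives are positive and have sum one. Let $\rho=(\rho_1,\dots,\rho_m)$ be any real
$C^2$ functions, and put $\lambda=\mu(\rho)$ and $\theta_a=(\partial\mu/\partial t_a)(\rho)$. Then
\begin{equation}\label{max}
L\lambda\geq\sum_a\theta_aL\rho_a,\qquad \lambda\leq\sum_a\theta_a\rho_a .
\end{equation}
The first inequality is the chain rule, with the nonnegative term containing the Hessian of $\mu$
dropped. The second is the tangent plane inequality $0=\mu(0)\geq\mu(\rho)-\sum_a\theta_a\rho_a$.

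Now take $\rho_a=\lambda_a$. Then $\lambda\leq0$ on $\Dc$, $\lambda>-4$ on $b\D$, and
\[
L\lambda(v)-\lambda\geq\sum_a\theta_a\left(L\lambda_a(v)-\lambda_a\right)
\geq|\dbar\varphi\ctr v|^2\qquad\text{on }\Dc\times\Sigma. \qedhere
\]
\end{proof}

\begin{lemma}\label{estimate}
There is a constant $C$, depending only on $\D$, with the following property. If
$\varphi\in C^1(\Dc)$ has a weight, and $f_\nu\to0$ weakly in $K^2_{(0,q)}(\D)$ with
$\|f_\nu\|\leq1$, then $\limsup_\nu\|H^q_\varphi f_\nu\|\leq C$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the weight and $u_\nu=N_{q+1}(\dbar\varphi\wedge f_\nu)$. The set
$\{z\in\Dc:\lambda(z)\leq-4\}$ is a compact subset of $\D$, so $u_\nu\to0$ in $L^2$ on it, by (A)
and (C). Off this set, $1\leq e^4e^\lambda$. Using \eqref{start}, then \eqref{ineq}, and then (B)
with $-\lambda e^\lambda\leq1$, we obtain
\begin{align*}
\|H^q_\varphi f_\nu\|^4\leq\|\dbar\varphi\ctr u_\nu\|^2
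&\leq e^4\int_\D e^\lambda|\dbar\varphi\ctr u_\nu|^2\,dV+o(1)\\
&\leq e^4\int_\D e^\lambda\left(L\lambda(u_\nu)-\lambda|u_\nu|^2\right)dV+o(1)\\
&\leq e^4(1+C_0^2)\|\dbar^*u_\nu\|^2+o(1).
\end{align*}
Since $\dbar^*u_\nu=H^q_\varphi f_\nu$, we may take $C=e^2(1+C_0^2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_\nu\to0$ weakly, with $\|f_\nu\|\leq1$. For every $t>0$, the two lemmas apply to $t\varphi$
and give $\limsup_\nu\|H^q_\varphi f_\nu\|\leq C/t$. So $\|H^q_\varphi f_\nu\|\to0$, and
$H^q_\varphi$ is compact.
\end{proof}

\section{Proof of Theorem \ref{cont}}\label{seccont}

Now $\varphi$ is only continuous. We approximate it on each set $F$, and then glue the
approximations and the weights at the same time. Let $R=\max_{\Dc}|\varphi|$.

Fix $p\in b\D$, and keep $\ell,F,V,W,\sigma$ from Step 1 above. There is
$\varphi_p\in C^\infty(\C^n)$ with $|\varphi_p|\leq R$ everywhere and $|\varphi-\varphi_p|<1$ on
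$F$, which is holomorphic in the directions of $W$ near $F$ in case $\dim_\C W\geq q+1$. To obtain
it, we dilate as in the proof of \cite[Theorem 2]{CSScont}. If $c$ is in the relative interior of
$F$ and $r<1$ is close to $1$, then $\varphi(c+r(z-c))$ is defined on the neighborhood
$c+r^{-1}(F-c)$ of $F$ in $p+V$, and is uniformly close to $\varphi$ on $F$. Extend it by zero,
mollify within $p+V$ at a small scale, and compose with the orthogonal projection onto $p+V$. Near
$F$, these operations preserve holomorphy in the directions of $W$. (If $F=\{p\}$, take
$\varphi_p\equiv\varphi(p)$.)

By \eqref{kernel}, both $\dbar\varphi_p\ctr v$ and $L\varphi_p(v)$ vanish on the zero set of
$\ell+L\sigma(v)$ in $\Dc\times\Sigma$. Therefore
\[
h_p=|\varphi-\varphi_p|^2+|\dbar\varphi_p\ctr v|^2+4R\,|L\varphi_p(v)|
\]
is less than $1$ on that set. By \eqref{absorb}, we have $h_p\leq1+M\ell+ML\sigma(v)$ and
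$|\varphi-\varphi_p|^2\leq1+M\ell$ for large $M$. Choose $M'$ as in \eqref{two} and define
$\lambda_p$ by \eqref{quadratic}. Then $\lambda_p(p)=-2$, and
\begin{equation}\label{local}
h_p\leq L\lambda_p(v)-\lambda_p,\qquad \lambda_p+|\varphi-\varphi_p|^2\leq0
\qquad\text{on }\Dc\times\Sigma .
\end{equation}
Select finitely many such pairs $(\lambda_a,\varphi_a)$, $1\leq a\leq m$, with
$\max_a\lambda_a>-3$ on $b\D$.

For $z\in\C^n$, consider the function
\[
w\longmapsto\mu\left(\lambda_1(z)+|w-\varphi_1(z)|^2,\dots,\lambda_m(z)+|w-\varphi_m(z)|^2\right),
\qquad w\in\C .
\]
By the chain rule and the convexity of $\mu$, its real Hessian is at least twice the identity. So
it has a unique minimum point $\psi(z)$, and $\psi$ is smooth by the implicit function theorem. Put
$\rho_a=\lambda_a+|\psi-\varphi_a|^2$, and let $\lambda=\mu(\rho)$ and $\theta_a$ be as in
\eqref{max}. Since $\psi(z)$ is a critical point,
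\begin{equation}\label{mean}
\sum_a\theta_a(\psi-\varphi_a)=0 .
\end{equation}
It follows that $|\psi|\leq R$ and that
$\sum_a\theta_a|\psi-\varphi_a|^2=\sum_a\theta_a|\varphi-\varphi_a|^2-|\varphi-\psi|^2$. Hence
\eqref{max} and \eqref{local} give
\begin{equation}\label{upper}
\lambda+|\varphi-\psi|^2\leq\sum_a\theta_a\left(\lambda_a+|\varphi-\varphi_a|^2\right)\leq0
\qquad\text{on }\Dc .
\end{equation}
In particular $\lambda\leq0$. On $b\D$ we have $\lambda>\max_a\lambda_a-1>-4$, and therefore
$|\varphi-\psi|<2$.

For a smooth complex valued function $g$, the product rule gives
\[
L(|g|^2)(v)\geq|\dbar g\ctr v|^2+2\operatorname{Re}\left(\overline{g}\,Lg(v)\right).
\]
Insert this, with $g=\psi-\varphi_a$, into the first inequality of \eqref{max}. The terms
containing $L\psi$ cancel by \eqref{mean}. As $|\psi-\varphi_a|\leq2R$, we are left with
\[
L\lambda(v)\geq\sum_a\theta_a\left(L\lambda_a(v)+|\dbar(\psi-\varphi_a)\ctr v|^2
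-4R\,|L\varphi_a(v)|\right).
\]
Together with the first inequalities of \eqref{upper} and \eqref{local}, this yields
\[
L\lambda(v)-\lambda\geq\sum_a\theta_a\left(|\dbar(\psi-\varphi_a)\ctr v|^2
+|\dbar\varphi_a\ctr v|^2\right)\geq\tfrac12|\dbar\psi\ctr v|^2\qquad\text{on }\Dc\times\Sigma .
\]
Thus $\lambda$ is a weight for $\psi/\sqrt2$.

Finally, since $|\varphi-\psi|<2$ on $b\D$, cutting off and smoothing $\varphi-\psi$ gives
$\eta\in C^\infty_0(\D)$ with $|\varphi-\psi-\eta|\leq3$ on $\Dc$. Then
$\|H^q_{\varphi-\psi-\eta}\|\leq3$, and $H^q_\eta$ is compact by Theorem \ref{main}. If
$f_\nu\to0$ weakly and $\|f_\nu\|\leq1$, Lemma \ref{estimate} applied to $\psi/\sqrt2$ now shows
that
\[
\limsup_\nu\|H^q_\varphi f_\nu\|\leq\sqrt2\,C+3 .
\]
The right hand side does not depend on $\varphi$. Replacing $\varphi$ by $t\varphi$ and letting
$t\to\infty$ proves Theorem \ref{cont}. \qed

\end{document}
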